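\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Arbitrary spin domains and their periodic exchange from a single
phase imprint in spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that one magnetic phase imprint can write any magnetization
pattern compatible with the spin populations into a flat spin-1
condensate. This holds for {\it ferro}- and {\it antiferro}-magnetic
interactions of any strength, in any dimension, in an arbitrarily
short time, and without averaging over interference fringes. In one
dimension we determine exactly which density patterns can be written
at short times. We also show that the pattern can be made to alternate
with its mirror image, with a period independent of the interactions.
\end{abstract}

\maketitle

Spin domains are a direct signature of magnetism in a spinor
Bose-Einstein condensate (BEC)~\cite{Ho}. They can be prepared with a
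field gradient~\cite{Stenger}, and they appear spontaneously when the
interaction is ferromagnetic (FM)~\cite{Sadler}. It is natural to ask
how far they can be controlled through the phase of the condensate
alone.

In 2009, Tao and Gu found numerically that imprinting opposite phase
steps on the $m_F=\pm1$ components of a box-trapped BEC produces two
domains, even when the interaction is antiferromagnetic
(AFM)~\cite{TG}. The domains exchanged their positions periodically,
while a more complicated imprint gave irregular domains and no
periodicity. Spin-dependent imprints have since been realized and used
to create magnetic solitons~\cite{Chai} and sine-Gordon-like
solitons~\cite{Deller}. Each of these works concerns particular
structures. Arbitrary spin mixtures can be prepared by spatially
resolved Raman transfer~\cite{Brochier}, which acts on the densities
directly.

For a single wave, the inverse problem is well developed. Optimal
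transport provides pulses~\cite{Jarzynski} and phase masks~\cite{Swan}
that turn one density into another. Scalar Schr\"odinger equations,
including the Gross-Pitaevskii (GP) equation on a ring, can be steered
between arbitrary states by time-dependent potentials~\cite{Control}.
A magnetic imprint offers much less freedom. It acts only once, and it
gives the $m_F=\pm1$ atoms exactly opposite velocities, so that {\it
one} real function has to shape {\it two} densities.

In this paper, we show that one function is enough. We give a
criterion for a pair of densities to be writable (Theorem 1), and prove
that in a flat condensate every pattern with flat total density and
the initial populations meets it (Theorem 2). We then solve the
one-dimensional dynamics for strongly modulated imprints and obtain a
periodic exchange of all these patterns (Theorem 3). Three known ideas
enter the proofs: Talbot array illuminators~\cite{Talbot}, the sumset
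inequality on a torus~\cite{Kneser}, and the nearly linear evolution
of high-frequency waves~\cite{EZ}.

We consider a $d$-dimensional hard-wall box of side $L$. Lengths are
measured in $L/\pi$ and times in $2mL^2/\pi^2\hbar$, so the box is
$\Omega=(0,\pi)^d$. The GP equations~\cite{Ho} read
$i\partial_t\psi_\alpha=-\Delta\psi_\alpha+{\cal N}_\alpha(\psi)$ for
$\alpha=0,\pm1$, with
\begin{align}
{\cal N}_\pm&=[c_0n+c_2(n_\pm+n_0-n_\mp)]\psi_\pm
   +c_2\psi_0^2\psi_\mp^*,\nonumber\\
{\cal N}_0&=[c_0n+c_2(n_++n_-)]\psi_0+2c_2\psi_+\psi_-\psi_0^* .
\label{GP}
\end{align}
Here $n_\alpha=|\psi_\alpha|^2$, $n=\sum_\alpha n_\alpha$, and the
magnetization density is $M=n_+-n_-$. The real constants $c_0,c_2$ are
arbitrary, so the FM case $c_2<0$ and the AFM case $c_2>0$ are treated
together.

Wave functions are extended oddly in each coordinate to the torus
$\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and densities and phases
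are extended evenly. Spatial integrals, volumes and the norms
$\|\cdot\|_p$ are normalized to total volume one. We also use the
Wiener norm $\|g\|_A=\sum_k|\hat g_k|$, where $\hat g_k$ are the
Fourier coefficients. It bounds $\sup|g|$, satisfies
$\|gh\|_A\le\|g\|_A\|h\|_A$, and is preserved by $e^{it\Delta}$.

The components initially share a profile $f\ge0$ in $\Omega$, of
finite kinetic energy, with $\int f^2=1$ and $\|f\|_A<\infty$. An
imprint $\theta(x)$ prepares
\begin{equation}\label{init}
\psi_\alpha(x,0)=\zeta_\alpha f(x)e^{i\alpha\theta(x)} .
\end{equation}
The populations $N_\alpha=|\zeta_\alpha|^2$ sum to one, and $N_\pm>0$.
The step imprint of Ref.~\cite{TG} is of this form. No field is
applied after $t=0$.

Let $\rho_+,\rho_0,\rho_-$ be probability densities. We say that they
satisfy the {\it midpoint condition} if there are jointly distributed
random points $X,D\in\mathbb T^d$ such that
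\begin{equation}\label{mid}
X+\alpha D\ \text{ has density }\rho_\alpha,\qquad\alpha=0,\pm1 .
\end{equation}
In a ray picture, $X$ is the starting point of an atom and $\pm D$ is
its displacement. Working on the torus accounts for reflections from
the walls.

{\bf Theorem 1.} {\it Suppose that Eq.~(\ref{mid}) holds with
$\rho_0=f^2$, and let $\epsilon>0$. For every sufficiently small $T>0$
there is a smooth imprint $\theta$ such that
\begin{equation}\label{goal}
\sum_\alpha\|n_\alpha(\cdot,T)-N_\alpha\rho_\alpha\|_1\le\epsilon .
\end{equation}
The imprint does not depend on $c_0$, $c_2$ or $\zeta_\alpha$, and
$|\nabla\theta|\le C/T$ with $C$ independent of $T$. Conversely, if
$d=1$ and some imprints give $n_\pm(\cdot,T)\to N_\pm\rho_\pm$ weakly
along a sequence $T\to0$, then Eq.~(\ref{mid}) holds with
$\rho_0=f^2$.}

Rays alone do not give Eq.~(\ref{goal}). For example, in a flat
one-dimensional condensate the gradient $\theta=\pi x/4T$ sends the
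two components to opposite halves of the box, but incident and
reflected waves then interfere with full contrast. In general, many
rays must also leave the same point. We solve both problems by placing
overlapping rays on interleaved microscopic combs. In the construction
$\eta>0$ is a small fixed number, and constants may depend on
everything except $T$.

First, we replace $(X,D)$ by finitely many rays. Choose a continuous
probability density $\mu$, concentrated near zero, with
$\|\mu*\rho_\alpha-\rho_\alpha\|_1<\eta/2$. Divide space into cubic
cells of side $\pi/J$, with $J$ an integer, and let $\mu_J$ be the
cell average of $\mu$. Round $X,D$ to vertices $X',D'$ of this grid,
and let $W$ be independent of them with density $\mu_J$. The density
of $X'+W+\alpha D'$ is the expectation of $\mu_J(x-X'-\alpha D')$. It
is constant on cells and tends uniformly to $\mu*\rho_\alpha$ as
$J\to\infty$.

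Fix a large $J$, and approximate the joint law of $D'$ and the cell of
$X'+W$ by rational probabilities. This gives $P$ rays of equal weight,
with starting cells $Q_j$ and displacements
$D_j\in(\pi/J)\mathbb Z^d$. Reflecting both if necessary, we take
$Q_j\subset\Omega$. Let $\sigma_{j\alpha}$ be the composition of wall
reflections that folds $Q_j+\alpha D_j$ onto a cell $Q\subset\Omega$.
We say that ray $j$ visits the {\it site} $v=(\alpha,Q)$. If $s_v$
rays visit $v$, the step function equal to $s_v/(P|Q|)$ on each $Q$
is within $\eta$ of $\rho_\alpha$ in $L^1$.

Repeating all rays equally often leaves these step functions
unchanged. By the prime number theorem, after enough repetitions we
can assign to the visited sites {\it distinct odd primes} $r_v$ with
\begin{equation}\label{primes}
s_v\le r_v\le(1+\eta)s_v .
\end{equation}
For each site, divide $(0,2\pi)$ into $r_v$ equal {\it slots}, and
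give different slots to the rays visiting it.

Second, we build the combs. Put
\begin{equation}
R=\prod_v r_v,\qquad \Lambda_v=\frac1{r_v}\sqrt{\frac{2\pi R}{T}} .
\end{equation}
Then $T\Lambda_v\Lambda_{v'}\in2\pi\mathbb Z$ for $v\ne v'$, while
$T\Lambda_v^2=2\pi(R/r_v)/r_v$ with $R/r_v$ prime to $r_v$. Let $S_v$
act on $2\pi$-periodic functions by multiplying $e^{iky}$ by
$e^{-iT\Lambda_v^2k^2}$. This multiplier is independent of $T$ and has
period $r_v$ in $k$. Its discrete Fourier transform is a quadratic
Gauss sum. Hence, for $b=\pm1,\pm2$,
\begin{equation}\label{gauss}
S_v^{\,b}g(y)=\sum_{l=0}^{r_v-1}z_l\,g\Big(y-\frac{2\pi l}{r_v}\Big),
\qquad |z_l|=r_v^{-1/2}.
\end{equation}
If $g$ equals $\sqrt{r_v}$ on one slot and vanishes elsewhere, then
$|S_v^{\,b}g|=1$. This is the principle of the Talbot array
illuminator~\cite{Talbot}.

Let $g_{j\alpha}$ be this function for the slot of ray $j$ at its site
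$v=v(j,\alpha)$, and let $\chi_j$ be the indicator of $Q_j$. We
multiply both by smooth cutoffs with values in $[0,1]$, so that they
are supported inside the open slot or cell and are changed only in
thin boundary layers. The cutoffs are independent of $T$. For
$\beta=0,\pm1$ define on $\mathbb R^d$
\begin{align}
y_{j\alpha}(x)&=\Lambda_{v(j,\alpha)}
   \big(\sigma_{j\alpha}(x+\alpha D_j)\big)_1,\nonumber\\
G_j^\beta(x)&=\prod_{\alpha=0,\pm1}
   \big(S_{v(j,\alpha)}^{\,\beta-\alpha}g_{j\alpha}\big)
   \big(y_{j\alpha}(x)\big),\label{comb}\\
u_j^\beta(x)&=\frac{e^{iD_j\cdot(2x-\beta D_j)/4T}}{\sqrt{P|Q_j|}}\,
   (\chi_jG_j^\beta)(x-\beta D_j),\nonumber
\end{align}
where the subscript $1$ denotes the first coordinate. The wave numbers
in $G_j^0$ are $\kappa=\sum_v\pm\Lambda_vk_v$, summed over three
distinct sites. The cross terms in $T\kappa^2$ are multiples of
$2\pi$, so $e^{i\beta T\Delta}G_j^0=G_j^\beta$ exactly.

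Let $u^\beta$ be the odd periodic function obtained from
$\sum_ju_j^\beta$ by the method of images. We claim that
\begin{equation}\label{env}
\|e^{i\beta T\Delta}u^0-u^\beta\|_A\le C\sqrt T .
\end{equation}
For smooth $\chi$ supported in $\Omega$, the decay of the Fourier
transform gives, uniformly in $\xi\in\mathbb R^d$,
\begin{equation}\label{wiener}
\sum_{k\in\mathbb Z^d}(1+|k-\xi|^2)|\hat\chi(k-\xi)|
\le C\|\chi\|_{C^{d+3}} .
\end{equation}
Take one wave $\chi_je^{i\xi\cdot x}$ in $u_j^0$, with
$\xi=D_j/2T+\kappa e_1$, and write $k=\xi+q$. Then
\[
T|k|^2=T|\xi|^2+D_j\cdot q+(2T\kappa q_1+T|q|^2).
\]
Dropping the bracket from the propagator gives the corresponding wave
in $u_j^\beta$. By Eq.~(\ref{wiener}), this costs at most
$CT(1+|\kappa|)$. The coefficients of $G_j^0$ decay rapidly in the
integers $k_v$, and $\Lambda_v\le CT^{-1/2}$. Summation proves
Eq.~(\ref{env}).

Now fix a site $v=(\beta,Q)$. After folding, a ray visiting $v$
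carries the factor $g_{j\beta}(\Lambda_vx_1)$, so different rays have
{\it disjoint supports} in $Q$. The other two factors in
Eq.~(\ref{comb}) have modulus at most one, and exactly one outside the
boundary layers. Apart from these layers, $|u^\beta|^2$ therefore
equals $r_v/(P|Q|)$ on the occupied slots and vanishes on the others.
The occupied fraction of $Q$ tends to $s_v/r_v$ as $T\to0$. The
limiting $L^1$ distance on $Q$ from $s_v/(P|Q|)$ is
$2(s_v/P)(1-s_v/r_v)\le2\eta s_v/P$. Choosing the layers thin enough
to cost at most $\eta$, we obtain for small $T$
\begin{equation}\label{three}
\big\||u^\beta|^2-\rho_\beta\big\|_1\le5\eta,\qquad\beta=0,\pm1 .
\end{equation}

Third, we turn $u^0$ into a pure imprint. Equation (\ref{three}) gives
$\||u^0|-f\|_2^2\le5\eta$ on $\Omega$. Fix a smooth function
$\Theta:\mathbb C\to[-\pi,\pi]$ that vanishes near zero and equals
$\arg z$ when $|z|\ge\sqrt\eta$ and $|\arg z|\le\pi-\eta$. By
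averaging, we can multiply all $u^\beta$ by a constant phase so that
the excluded wedge carries at most a fraction $\eta/\pi$ of
$\int|u^0|^2$. Set $\theta=\Theta(u^0)$ in $\Omega$. Then
\begin{equation}\label{pure}
\|fe^{i\theta}-u^0\|_2\le C_0\sqrt\eta,
\end{equation}
with an absolute constant $C_0$.

Finally, we include the interactions. In $\Omega$ we have
$u^0(x)=U(x,\phi(x))$, where $\phi$ collects the $3P$ angles
$y_{j\alpha}$ and the $P$ carrier phases, all affine in $x$. The
function $U$ is smooth, periodic in $\phi$, compactly supported in
$x\in\Omega$, and independent of $T$. Thus
$e^{i\Theta(U)}-1=\sum_l h_l(x)e^{il\cdot\phi}$, where the $h_l$ decay
rapidly in every $C^k$ norm. By Eq.~(\ref{wiener}),
\begin{equation}\label{B}
\|fe^{i\alpha\theta}\|_A\le B,
\end{equation}
with $B$ independent of $T$. Since ${\cal N}$ is cubic, Picard
iteration in the Wiener norm gives a solution on a time interval
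independent of $T$, on which
\[
\|\psi(t)-e^{it\Delta}\psi(0)\|_A\le C(|c_0|+|c_2|)B^3t .
\]
Complex conjugation gives
$|e^{iT\Delta}(fe^{-i\theta})|=|e^{-iT\Delta}(fe^{i\theta})|$. Hence
Eqs.~(\ref{env}), (\ref{three}) and (\ref{pure}) determine both
$n_+$ and $n_-$ at time $T$, while $n_0\to N_0f^2$. As $T\to0$, the
total error is at most an absolute constant times $\sqrt\eta$. This
proves Eq.~(\ref{goal}).

The converse needs an estimate valid for all imprints. Let $d=1$. For
a time interval $I$ starting at $t_0$, with length $|I|\le1$, put
\[
\|u\|_I=\sup_{t\in I}\|u(t)\|_2
 +|I|^{-1/8}\|u\|_{L^4(I\times\mathbb T)} .
\]
Bourgain's inequality~\cite{Bourgain} bounds the space-time $L^4$ norm
of $u$ by $C\|(1+|\omega+k^2|)^{3/8}\hat u(\omega,k)\|_2$. Applied to
a free wave with a smooth time cutoff, it gives
$\|e^{it\Delta}g\|_I\le C\|g\|_2$. Duality, the Christ-Kiselev
lemma~\cite{CK} and H\"older's inequality then give
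\begin{equation}\label{tri}
\Big\|\int_{t_0}^te^{i(t-s)\Delta}(u_1u_2^*u_3)\,ds\Big\|_I
\le C|I|^{1/2}\prod_{i=1}^3\|u_i\|_I .
\end{equation}
By contraction and conservation of atom number, the solution is
global, and $\|\psi\|_I\le C$ on all sufficiently short intervals.
Moreover $\|\psi(T)-e^{iT\Delta}\psi(0)\|_2\le C\sqrt T$. These bounds
are uniform in $\theta$.

It remains to treat the free flow, for which we use a version of the
Wigner-measure argument~\cite{LP}. Let $u=fe^{i\theta}$, let $V$ be
the shift $g(x)\mapsto g(x+2T)$, and put
$\varphi_T(k,l)=\int u^*e^{ikx}V^lu$. Along a subsequence, $\varphi_T$
converges at every point of $\mathbb Z^2$. Since $V$ and $e^{ix}$
commute up to the factor $e^{2iT}\to1$, the limit is positive
definite. By Bochner's theorem it is the characteristic function of a
pair $(X,D)\in\mathbb T^2$. The identity
\[
\int e^{ikx}|e^{i\alpha T\Delta}u|^2
 =e^{i\alpha k^2T}\varphi_T(k,\alpha k)
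\]
shows that $X$ has density $f^2$ and that $n_\pm/N_\pm$ converge
weakly to the laws of $X\pm D$. Theorem 1 is proved.

We now ask which patterns meet the criterion. A condensate in a box is
flat except in the healing layers at the walls. We measure the
deviation by $w=\|f^2-1\|_1$.

{\bf Theorem 2.} {\it Let $\rho_0=1$ and $\rho_\pm\le1/p_\pm$, where
$p_\pm>0$ and
\begin{equation}\label{thr}
p_++p_-\ge1 .
\end{equation}
Then the midpoint condition holds. For every $\epsilon>0$ and all
sufficiently small $T$, one imprint achieves Eq.~(\ref{goal}) with
$\epsilon+w$ on the right. For $d=1$, no smaller constant can replace
$1$ in Eq.~(\ref{thr}).}

This contains our main result. Put $\nu=N_++N_-$, and take {\it any}
measurable profile $M_*$ with
\begin{equation}\label{M}
|M_*(x)|\le\nu,\qquad \int M_*=N_+-N_- .
\end{equation}
The densities $\rho_\pm=(\nu\pm M_*)/2N_\pm$ satisfy Eq.~(\ref{thr})
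with $p_\pm=N_\pm/\nu$. A single imprint therefore gives
\begin{equation}
\|M(\cdot,T)-M_*\|_1\le\epsilon+w,
\end{equation}
and the total density is flat to the same accuracy. For $N_0=0$ this
includes fully polarized domains of any number and shape. With
periodic boundaries the construction works without folding, and $f=1$
gives $w=0$.

To prove Theorem 2, we seek random points $Y_\pm$ with densities
$\rho_\pm$ whose sum is uniform. A related coupling lemma for nearly
uniform distributions on finite groups appears in Ref.~\cite{GMT}. Our
densities may have disjoint supports, and we use instead the inequality
of Raikov, Macbeath and Kneser~\cite{Kneser}: nonempty compact sets in
$\mathbb T^d$ satisfy
\begin{equation}\label{kneser}
|K_++K_-|\ge\min(1,|K_+|+|K_-|).
\end{equation}

We may decrease $p_\pm$ so that $p_++p_-=1$. The possible triples of
laws of $(Y_+,Y_-,Y_++Y_-)$ form a convex, weakly compact set. If
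$(\rho_+,\rho_-,1)$ were outside it, the separation theorem would give
continuous functions $a_\pm,b$ with
\begin{gather}
a_+(y)+a_-(z)\le b(y+z)\quad\text{for all }y,z,\label{dual1}\\
\int a_+\rho_++\int a_-\rho_->\int b .\label{dual2}
\end{gather}
Write $a^\downarrow(s)=\max\{\lambda:|\{a\ge\lambda\}|\ge s\}$,
$0<s\le1$, for the decreasing rearrangement. The compact sets
$K_\pm=\{a_\pm\ge a_\pm^\downarrow(p_\pm s)\}$ have volumes at least
$p_\pm s$. Their sum has volume at least $s$ by Eq.~(\ref{kneser}), so
Eq.~(\ref{dual1}) implies
$b^\downarrow(s)\ge a_+^\downarrow(p_+s)+a_-^\downarrow(p_-s)$.
Integration over $s$ gives
\[
\int b\ge\sum_\pm\frac1{p_\pm}\int_0^{p_\pm}a_\pm^\downarrow(s)\,ds
\ge\sum_\pm\int a_\pm\rho_\pm .
\]
The last step holds because, under the constraint $\rho\le1/p$, the
integral $\int a\rho$ is largest when $\rho$ fills the region where
$a$ is largest. This contradicts Eq.~(\ref{dual2}), so $Y_\pm$ exist.

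Choose $X$ at random among the $2^d$ solutions of $2X=Y_++Y_-$, and
put $D=Y_+-X$. Then $X$ is uniform and $X\pm D=Y_\pm$, which is
Eq.~(\ref{mid}). To pass to the actual profile, symmetrize the law of
$(X,D)$ under coordinate reflections and multiply it by $f^2(X)$. Now
$X$ has density $f^2$, and each of the three densities has changed by
at most $w$ in $L^1$. Theorem 1 gives the stated error.

For sharpness, let $d=1$ and $\Gamma=1-p_+-p_->0$. Take $\rho_-$
uniform on $(0,\pi p_-)$ and $\rho_+$ uniform on $(\pi-\pi p_+,\pi)$,
that is, two domains separated by an empty gap. If $X\pm D$ lie in
their even extensions, then $2X$ is within $\pi(1-\Gamma)$ of $\pi$.
So $X$ is at least $\pi\Gamma/2$ from both walls. But a point with
density $f^2$ is closer than this with probability at least
$\Gamma-w/2$. Applying this to the weak limits constructed above, we
find for all choices of imprints
\[
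\liminf_{T\to0}\sum_\pm
\Big\|\frac{n_\pm(\cdot,T)}{N_\pm}-\rho_\pm\Big\|_1\ge2\Gamma-w .
\]
This error persists as $w\to0$, and Theorem 2 follows.

We turn to the spin dynamics after the domains have formed, when
interactions are no longer negligible. Nearly linear evolution of
high-frequency data is known for the scalar equation~\cite{EZ}, and
Talbot revivals have been studied for the scalar and Manakov
equations~\cite{ET}. We adapt the normal-form method of these works to
Eq.~(\ref{GP}), where the $m_F=0$ component remains nonlinear. Define
\begin{equation}
\delta=\max\Big\{\sup_k\big|(\widehat{fe^{i\theta}})_k\big|,\
\Big|\int f^2e^{2i\theta}\Big|\Big\}.
\end{equation}

{\bf Theorem 3.} {\it Let $d=1$, and put
\begin{gather*}
\Phi_\pm(t)=\zeta_\pm e^{-i\omega_\pm t}e^{it\Delta}(fe^{\pm i\theta}),\\
\omega_\pm=(c_0+c_2)(2N_\pm+N_0)+(c_0-c_2)N_\mp .
\end{gather*}
Let $\Phi_0$ solve
$i\partial_t\Phi_0=[-\Delta+c_0|\Phi_0|^2+(c_0+c_2)\nu]\Phi_0$ with
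$\Phi_0(0)=\zeta_0f$. For every finite $t_*$ there is a constant $C$,
independent of $\theta$, such that
\begin{equation}\label{long}
\sup_{0\le t\le t_*}\|\psi(t)-\Phi(t)\|_2\le C\sqrt\delta .
\end{equation}}

For the proof we may assume that $\delta$ is small. Write
$\Phi_\alpha=\sum_ka_k^\alpha(t)e^{ikx-ik^2t}$. Conservation of number
and energy bounds $\Phi_0$ in $H^1$, so $a^0$ is bounded in $\ell^1$.
All $a^\alpha$ and $\dot a^\alpha$ are bounded in $\ell^2$, and
$|a_k^\pm|+|\dot a_k^\pm|\le C\delta$. It follows that
$\int\Phi_\alpha\Phi_\beta^*$ equals $N_\alpha$ for $\alpha=\beta$ and
is $O(\delta)$ otherwise.

Consider the residual $F={\cal N}(\Phi)-(i\partial_t+\Delta)\Phi$. The
term $c_0|\Phi_0|^2\Phi_0$ cancels. Every other monomial
$\Phi_\alpha\Phi_\beta^*\Phi_\gamma$ has at least one index $\pm1$.
After applying $e^{-it\Delta}$, its $k$th Fourier coefficient is
\begin{equation}\label{res}
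\sum_{p,q}a^\alpha_{k-q}\,(a^\beta_{k-p-q})^*\,a^\gamma_{k-p}\,
e^{2ipqt}.
\end{equation}
The terms with $pq=0$ add up to
\[
a_k^\gamma\int\Phi_\alpha\Phi_\beta^*
+a_k^\alpha\int\Phi_\gamma\Phi_\beta^*
-a_k^\alpha(a_k^\beta)^*a_k^\gamma .
\]
Inserted in Eq.~(\ref{GP}), they give $\omega_\pm\Phi_\pm$ and
$(c_0+c_2)\nu\Phi_0$, up to $O(\delta)$ in $L^2$. These leading terms
cancel in $F$.

For $pq\ne0$, integrate in time by parts, which gains a factor
$1/|2pq|$. For fixed $p,q$, each resulting product of three
coefficients is $O(\delta)$ in $\ell^2$. The terms with
$|p|,|q|\le K$ thus contribute at most $C\delta\ln^2K$. By the
Cauchy-Schwarz inequality the rest contribute at most
$C(\sum|pq|^{-2})^{1/2}\le CK^{-1/2}$, the sum being over
$\max(|p|,|q|)>K$. With $K=\delta^{-2}$, the function
$E(t)=\int_0^te^{i(t-s)\Delta}F\,ds$ therefore satisfies
$\sup_{t\le t_*}\|E(t)\|_2\le C\delta^{2/3}$.

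On an interval of length $\tau$, Eq.~(\ref{tri}) and the free estimate
bound the $L^4$ norm of $E$ by
$C\tau^{1/8}(\delta^{2/3}+\tau^{1/2})$. Take $\tau=\delta^{4/3}$ and
add the fourth powers over $O(1/\tau)$ intervals. This gives
$\|E\|_{L^4([0,t_*]\times\mathbb T)}\le C\sqrt\delta$. The difference
$z=\psi-\Phi$ obeys
\[
z(t)=-iE(t)-i\int_0^te^{i(t-s)\Delta}
 [{\cal N}(\psi)-{\cal N}(\Phi)]\,ds .
\]
On intervals $I$ of a fixed small length, Eq.~(\ref{tri}) now yields
$\|z\|_I\le C\|z(t_0)\|_2+C\sqrt\delta+\frac12\|z\|_I$. Finitely many
iterations prove Eq.~(\ref{long}).

The imprints of Theorems 1 and 2 can be chosen with $\delta$ as small
as we wish. Add $\lambda\cos x$ to $\theta$, with $\lambda>0$ fixed.
This only multiplies each envelope $\chi_j$ by a smooth phase, so the
densities written as $T\to0$ are unchanged. The Fourier coefficients
of $e^{i\lambda\cos x}$ have modulus
$|J_k(\lambda)|\le\lambda^{-1/3}$~\cite{Landau}. Equation (\ref{B})
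then gives $\delta\le B^2\lambda^{-1/3}$, uniformly in $T$. We choose
$\eta$ first, then $\lambda$, and then $T$.

For odd functions, $e^{i\pi\Delta}g(x)=-g(\pi-x)$. Hence, for any
profile obeying Eq.~(\ref{M}) and any prescribed number of periods,
one imprint gives
\begin{equation}\label{exch}
M(x,T+l\pi)\simeq
\begin{cases}
M_*(x), & l\ \text{even},\\
M_*(\pi-x), & l\ \text{odd},
\end{cases}
\end{equation}
with $L^1$ error at most $\epsilon+w$. In physical units the period is
\begin{equation}
T_{\rm ex}=\frac{4mL^2}{\pi\hbar},
\end{equation}
the single-particle revival time, for every $c_0$ and $c_2$. By
Eq.~(\ref{long}), all three populations stay within $C\sqrt\delta$ of
their initial values throughout. This regime differs from that of the
weak imprints in Ref.~\cite{TG}, where the populations oscillate, the
period depends on $c_2$, and multi-domain patterns did not recur.

The time needed to form the domains is set by the imprinted gradient,
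and the scaling $|\nabla\theta|\sim1/T$ in Theorem 1 is optimal. Let
$c_0\ge0$ and $c_0+c_2\ge0$, so that the interaction energy is
nonnegative. The kinetic energy then never exceeds
$E_0+\|\nabla\theta\|_\infty^2$, where $E_0$ is the energy before the
imprint. Spin exchange conserves $M$ locally, with current
$2\sum_\alpha\alpha\,{\rm Im}(\psi_\alpha^*\nabla\psi_\alpha)$. For
any $g$ with $|\nabla g|\le1$, the Cauchy-Schwarz inequality gives
\[
\Big|\int g\,[M(\cdot,T)-M(\cdot,0)]\Big|
\le2T\sqrt{E_0+\|\nabla\theta\|_\infty^2}.
\]
Any fixed change of the magnetization thus needs a gradient of order
$1/T$.

These results concern the GP equations, and the patterns are
transient: they appear at the stated times and are not stationary. We
have not optimized the constants. The masks in the proof are very
fine, and the accuracy attainable at a given optical resolution
remains to be determined.

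In summary, a single magnetic phase imprint can write an arbitrary
domain pattern into a flat FM or AFM spin-1 condensate. In one
dimension the midpoint condition describes exactly what can be written
at short times, and Eq.~(\ref{thr}) is the sharp bound on the peak
densities under which every pattern can be. A strongly modulated
imprint also suppresses spin mixing and makes the pattern alternate
with its mirror image, with a period fixed by the atomic mass and the
size of the box.

\end{document}
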